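\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\lm}{lm}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Volcic}{Vol\v{c}i\v{c}}

\begin{document}

\title[Invariant subspaces and subalgebras]{Invariant Subspaces and\\
Subalgebras of Free Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\Volcic{} conjectured that a noncommutative polynomial $h$ lies in the algebra
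generated by $f_1,\dots,f_l$ provided that, for every tuple $X$ of matrices, the
common invariant subspaces of the $f_i(X)$ are invariant for $h(X)$. Yan, Yang
and Zhi showed that this must fail for some $l$, and conjectured that it becomes
true when $X$ ranges over bounded operators on Hilbert space. We disprove their
conjecture with four polynomials in two variables. We also determine exactly for
which $l$ the original conjecture holds. An explicit example shows that it fails
for $l=3$, and our main theorem says that it is true for $l=2$: every
two-generator subalgebra of a free algebra can be separated from the elements
outside it by finite-dimensional representations.
\end{abstract}
\maketitle

A Nullstellensatz for the free algebra $A=\kk\langle x_1,\dots,x_d\rangle$
recovers an algebraic relation between polynomials from their values on matrices
of all sizes; many such theorems are surveyed in \cite{vol}. One of the cleanest
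is due to Bergman \cite[Theorem~6.3]{hm}: a polynomial $h$ belongs to the left
ideal generated by $f_1,\dots,f_l$ if and only if, for every tuple $X$ of
matrices, $h(X)$ vanishes on the common kernel of the $f_i(X)$. \Volcic{}
proposed that invariant subspaces should do for subalgebras what kernels do for
left ideals. His conjecture \cite[Conjecture~3.2]{vol} is that $h$ belongs to
the unital algebra $S$ generated by $f_1,\dots,f_l$ whenever, for every $X$, each
subspace invariant for all the $f_i(X)$ is invariant for $h(X)$. This says that
membership of $S$ can be tested in the finite-dimensional quotients of $A$, and
so it is an analogue of Hall's theorem that finitely generated subgroups of free
groups are separable \cite{hall}.

\Volcic{} proved the conjecture for $l=1$, and Yan, Yang and Zhi proved it when
the $f_i$ are homogeneous \cite{yyz}. They also showed that it cannot hold in
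general, since it would then give an algorithm for subalgebra membership, which
Umirbaev had shown to be undecidable \cite{umir}. This argument does not exhibit
a counterexample or say how many polynomials are needed for one. It also depends
on the matrices being finite, and Yan, Yang and Zhi conjectured that the
statement is true if $X$ is allowed to be any tuple of bounded operators on
Hilbert space \cite[Conjecture~4.1]{yyz}.

Here we disprove the operator conjecture, and find the exact range of validity of
the matrix conjecture. Our counterexamples live in the free algebra on two
variables $x,y$. With $z=[x,y]$, the four polynomials
\[
x,\qquad z,\qquad [z,y],\qquad ([x,z]-1)y
\]
generate a proper subalgebra, yet their values in any Banach algebra generate the
same closed subalgebra as the values of $x$ and $y$. For finite-dimensional
algebras the three polynomials $x$, $xyx$ and $y-xyxyx$ have the same effect. Our
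main theorem is that nothing of the kind can happen with two polynomials: both
conjectures are true for $l=2$, with no hypothesis on $f_1$ and $f_2$. Thus for
$d\ge2$ the matrix conjecture holds precisely when $l\le2$. The operator
conjecture fails for every $l\ge4$; we have not decided whether it holds for
$l=3$.

The closest earlier result on two-generator subalgebras is the degree estimate of
Makar-Limanov and Yu \cite{mly}, which limits the cancellation that can occur in
a polynomial in $f_1$ and $f_2$. Control of cancellation is not enough for our
purpose, since the leading terms in our three-generator example never cancel at
all. What we need instead is a statement about determinants, and it leads to a
result of independent interest: if $f_1$ and $f_2$ do not commute, then a matrix
over $S$ which is invertible over $A$ is already invertible over $S$
(Theorem~\ref{theorem:inverse}).

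We start in \S\ref{section:topology} by translating the problem into one about a
topology on $A$. A by-product is a weak form of the conjecture which is valid for
every $l$: the polynomial $h$ is always a rational function of the $f_i$. The
counterexamples are in \S\ref{section:dense}, which can be read on its own. In
\S\ref{section:expanding} we isolate a class of modules over the free algebra of
rank two, which we use in \S\ref{section:inverse} to prove the theorem on
invertible matrices, and again in \S\ref{section:two} to prove the main theorem.

The proof of the main theorem falls into two parts. In one we show that a
polynomial $h$ which passes every finite-dimensional test can be read off from
the inverse, over $A$, of a linear matrix in $f_1$ and $f_2$; the method is
modelled on Sch\"utzenberger's realisation of rational series. In the other we
show that the determinant of such a matrix has positive degree unless the matrix
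is invertible over $S$. For this we expand $f_2$ in fractional powers of $f_1$,
as in \cite{mly}, and use a scaling argument of Hirai \cite{hirai} to pass from a
Dieudonn\'e determinant to an ordinary one. The latter is a polynomial invariant
of pairs of matrices, and we estimate it by examining how it vanishes on
commuting pairs.

\section{The Cofinite Topology}\label{section:topology}

Throughout, $\kk$ is an algebraically closed field of characteristic zero, and
algebras, subalgebras and homomorphisms are unital. We write $\eps(a)$ for the
constant term of an element $a$ of $A=\kk\langle x_1,\dots,x_d\rangle$, and
$[a,b]=ab-ba$.

\begin{definition}
The {\em cofinite topology\/} on $A$ is the translation-invariant topology in
which the two-sided ideals of finite codimension form a base of neighbourhoods of
$0$. The closure of a subspace $Z$ is thus $\overline Z=\bigcap_I(Z+I)$, where
$I$ runs through these ideals.
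\end{definition}

This topology is Hausdorff, because the words of length at least $n$ span an
ideal of finite codimension. Multiplication is continuous, so the closure of a
subalgebra is a subalgebra, and $\eps$ is continuous for the discrete topology on
$\kk$. A left ideal $J$ of finite codimension is open, since it contains the
annihilator of $A/J$.

\begin{lemma}\label{lemma:closure}
Suppose $S$ is the subalgebra generated by $f_1,\dots,f_l\in A$, and $h\in A$.
Then $h\in\overline S$ if and only if, for every $N$ and every
$X\in M_N(\kk)^d$, each subspace which is invariant for all the $f_i(X)$ is
invariant for $h(X)$.
\end{lemma}

\begin{proof}
The kernel of evaluation at $X$ has finite codimension, so if $h\in\overline S$
then $h(X)$ is a polynomial in the $f_i(X)$. Conversely, let $I$ be an ideal of
finite codimension, and let $X_i$ be left multiplication by $x_i$ on $A/I$. The
subspace $(S+I)/I$ is invariant for the $f_i(X)$ and contains $1+I$. If it is
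invariant for $h(X)$, then $h\in S+I$.
\end{proof}

So \Volcic's conjecture says that finitely generated subalgebras are closed. Our
supply of finite-dimensional representations comes from Bergman's truncation
argument \cite[Theorem~6.3]{hm}, which we need over skew fields.

\begin{lemma}\label{lemma:truncation}
Suppose $E$ is a division algebra over $\kk$, and $A$ acts by $E$-linear maps on
a right $E$-vector space $M$. Let $e\in M$ and $n\ge0$, and let $M_n$ be the
$E$-span of $\{ae:\deg a\le n\}$. Then there are $E$-linear operators
$X_1,\dots,X_d$ on $M_n$ such that $a(X)e=ae$ whenever $\deg a\le n$.
\end{lemma}

\begin{proof}
Choose an $E$-linear projection $\pi$ of $M$ onto $M_n$, and put
$X_im=\pi(x_im)$. The formula follows for words by induction on their length.
\end{proof}

\begin{prop}\label{prop:left ideals}
\textup{(1)} If $J$ is a finitely generated left ideal of $A$ and $Z$ is a
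finite-dimensional subspace, then $J+Z$ is closed.

\textup{(2)} If $f_1,\dots,f_l$ are left linearly independent over $A$, then
$\mu:(a_i)\mapsto\sum a_if_i$ is a homeomorphism of $A^l$ onto a closed subspace
of $A$.

\noindent The same is true with left and right interchanged.
\end{prop}

\begin{proof}
We first show that for $J$ and $Z$ as in (1) there is an open left ideal $J'$
with
\begin{equation}\label{eq:J'}
J'\cap(J+Z)=J.
\end{equation}
Apply Lemma~\ref{lemma:truncation} with $E=\kk$, $M=A/J$, $e=1+J$, and $n$ a bound
for the degrees of the generators of $J$ and the elements of $Z$. Then
$J'=\{a:a(X)e=0\}$ is a left ideal of finite codimension which contains the
generators of $J$, and $J'\cap Z\subset J$. This gives \eqref{eq:J'}.

(1) If $h\notin J+Z$, choose $J'$ to satisfy \eqref{eq:J'} with $Z+\kk h$ in place
of $Z$. Then $J'+Z$ is an open, and hence closed, subspace which contains $J+Z$
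but not $h$.

(2) The map $\mu$ is continuous and injective, and its range is closed by (1).
Let $I$ be an ideal of finite codimension. If the polynomials of degree at most
$n$ span $A/I$, then the elements of $I$ of degree at most $n+1$ generate $I$ as
a left ideal. Thus $J=\mu(I^l)$ is a finitely generated left ideal of finite
codimension in $\mu(A^l)$, and \eqref{eq:J'} shows that it is open in $\mu(A^l)$.
Hence $\mu^{-1}$ is continuous.
\end{proof}

Every free algebra embeds in its {\em free skew field}, whose elements are the
noncommutative rational functions \cite{amitsur, cohnfir, kvv}. Finitely many of
these can always be evaluated at a common tuple of matrices, so every finitely
generated subalgebra of a free skew field has a homomorphism into some
$M_N(\kk)$.

\begin{prop}\label{prop:tensor}
Suppose $S$ is the subalgebra generated by $f_1,\dots,f_l\in A$, and
$\phi:S\to E$ is a homomorphism into a division subalgebra of a free skew field.
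If $h\in\overline S$, then $h\otimes1\in1\otimes E$ in $A\otimes_SE$.
\end{prop}

\begin{proof}
Let $M=A\otimes_SE$ and $e=1\otimes1$, so that $f_ie=e\phi(f_i)$. Suppose that
$he\notin eE$; then $e$ and $he$ are independent over $E$. Apply
Lemma~\ref{lemma:truncation} with $n$ a bound for the degrees of $h$ and the
$f_i$, and use a basis for $M_n$ beginning with $e,he$ to view the $X_j$ as
matrices over $E$. The first column of each $f_i(X)$ vanishes below its first
entry, whereas the $(2,1)$ entry of $h(X)$ is $1$. Now map the algebra generated
by the entries of the $X_j$ into some $M_N(\kk)$. We obtain block matrices $X'_j$
over $\kk$ such that the first summand $\kk^N$ is invariant for every $f_i(X')$
but not for $h(X')$, contradicting Lemma~\ref{lemma:closure}.
\end{proof}

\begin{cor}\label{cor:rational}
Every $h\in\overline S$ belongs to the division algebra generated by
$f_1,\dots,f_l$ in the free skew field of $A$.
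\end{cor}

\begin{proof}
Take $E$ to be this division algebra, and apply the multiplication map from
$A\otimes_SE$ to the free skew field.
\end{proof}

\section{Dense Subalgebras}\label{section:dense}

Both our counterexamples are proper subalgebras of $\kk\langle x,y\rangle$ which
contain $x$. In each case we show that, in a suitable representation, the class
of $y$ modulo the subalgebra satisfies relations which force it to vanish. We
begin with operators.

\begin{theorem}\label{theorem:four}
Let $z=[x,y]$, and let $S$ be the subalgebra of $\CC\langle x,y\rangle$ generated
by
\[
f_1=x,\qquad f_2=z,\qquad f_3=[z,y],\qquad f_4=([x,z]-1)y.
\]
Then $y\notin S$. However, if $X$ and $Y$ are elements of a Banach algebra $B$,
then $Y$ belongs to the closed subalgebra generated by the $f_i(X,Y)$. In
particular, if $X$ and $Y$ are bounded operators on a Hilbert space, then every
closed subspace which is invariant for all the $f_i(X,Y)$ is invariant for $Y$.
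\end{theorem}

\begin{proof}
Let $x$ act on the polynomial ring $\CC[\xi,\zeta]$ as $\partial/\partial\xi$, and
let $y$ act as multiplication by $\frac12\xi^2+\zeta$. Then $z$ acts as
multiplication by $\xi$, and $f_3$ and $f_4$ act as $0$. The subspace $\CC[\xi]$
is therefore invariant for $S$. It is not invariant for $y$, so $y\notin S$.

Now let $C$ be the closed subalgebra of $B$ generated by the $f_i(X,Y)$. Then
$B/C$ is a Banach $C$-bimodule. Write $Z=[X,Y]$ and $\eta=Y+C$. Since the values
of $f_2$, $f_3$ and $f_4$ lie in $C$, we have
\[
X\eta=\eta X,\qquad Z\eta=\eta Z,\qquad [X,Z]\eta=\eta.
\]
Let $C_0$ be the algebra generated by $X$ and $Z$. By the first two relations,
left multiplication by $X$ and by $Z$ are bounded operators on the normed space
$\eta C_0$. By the third, their commutator is the identity operator on this
space. Wielandt's theorem \cite{wie} says that the identity of a nonzero normed
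algebra is not a commutator, so $\eta C_0=\{0\}$, and $Y\in C$. The last assertion
follows because the operators which leave a closed subspace invariant form a
norm-closed algebra.
\end{proof}

For matrices we can save a generator by replacing Wielandt's theorem with
Fitting's lemma.

\begin{theorem}\label{theorem:three}
Let $S$ be the subalgebra of $\kk\langle x,y\rangle$ generated by
\[
f_1=x,\qquad f_2=xyx,\qquad f_3=y-xyxyx.
\]
Then $y\notin S$, but $S$ maps onto every finite-dimensional quotient of
$\kk\langle x,y\rangle$.
\end{theorem}

\begin{proof}
The terms of highest degree in the $f_i$ are $x$, $xyx$ and $-xyxyx$. A product of
the words $x$, $xyx$ and $xyxyx$ determines its factors, which are recovered by
cutting between every two adjacent letters $x$. Hence there is no cancellation
among the terms of highest degree in a linear combination of distinct products of
the $f_i$. It follows that the words of highest degree in a nonconstant element
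of $S$ begin with $x$, and so $y\notin S$.

Suppose $X$ and $Y$ belong to a finite-dimensional algebra $B$. Let $C$ be the
subalgebra generated by the $f_i(X,Y)$, let $M$ be the $C$-bimodule $B/C$, and
write $U=XYX$ and $\eta=Y+C$. Since $XYXYX=UYX=XYU$, we have
\[
X\eta X=0\quad\text{and}\quad \eta=U\eta X=X\eta U.
\]
Choose $n$ such that $MX^n=MX^{n+1}$. Right multiplication by $X$ is surjective on
$MX^n$, and hence injective there. It annihilates the element
$X\eta=XU^n\eta X^n$ of $MX^n$, so $X\eta=0$. Thus $\eta=X\eta U=0$, and $Y\in C$.
\end{proof}

\begin{remarks}
(1) The relation $[x,z]=1$ is the standard obstruction to a Nullstellensatz for
two-sided ideals \cite[\S2]{vol}. The device of making an extra element commute
with the generators, so that one relation imposes a whole ideal, goes back in
group theory to Mihailova \cite{mih}.

(2) Augat's free Grothendieck theorem says that if $d$ polynomials in $d$
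variables define an injective map on $M_N(\CC)^d$ for every $N$, then this map has
a polynomial inverse \cite{augat}. Applying Theorem~\ref{theorem:three} in
$M_N(\kk)\times M_N(\kk)$ shows that $(f_1,f_2,f_3)$ is injective on $M_N(\kk)^2$
for every $N$, although it has no polynomial left inverse.
\end{remarks}

\section{Expanding Modules}\label{section:expanding}

Let $F=\kk\langle u,v\rangle$, and let $D$ be its free skew field. The {\em inner
rank\/} of a matrix over $F$ is the least $\rho$ such that it is the product of a
matrix with $\rho$ columns and a matrix with $\rho$ rows. An $r\times r$ matrix is
{\em full\/} if its inner rank is $r$, and {\em linear\/} if its entries have
degree at most $1$. By an {\em elementary\/} matrix we mean one which differs from
the identity in a single off-diagonal entry. We shall use the following standard
facts (see \cite[\S5.8 and \S7.5]{cohnfir} and \cite[\S6.3]{cohnskew}).

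(F1) The inner rank of a matrix over $F$ equals its rank over $D$. In particular,
a square matrix is full if and only if it is invertible over $D$.

(F2) (Higman's linearisation) If $L$ is square, then for a suitable identity
matrix $I$ there are products $P,Q$ of elementary matrices over $F$ such that
$P(L\oplus I)Q$ is linear.

(F3) If an $r\times r$ linear matrix $L$ is not full, then there are
$P,Q\in GL_r(\kk)$ such that $PLQ$ has an $r_1\times r_2$ block of zeros with
$r_1+r_2>r$.

\begin{definition}
A right $F$-module $M$ is {\em expanding\/} if
\[
\dim(W+Wu+Wv)>2\dim W
\]
for every nonzero finite-dimensional subspace $W$ of $M$.
\end{definition}

\begin{prop}\label{prop:expanding}
Suppose $M$ is an expanding module.

\textup{(1)} If $L$ is a full matrix over $F$ and $\mathbf m$ is a row over $M$
with $\mathbf mL=0$, then $\mathbf m=0$.

\textup{(2)} The map $m\mapsto m\otimes1$ from $M$ to $M\otimes_FD$ is injective.
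\end{prop}

\begin{proof}
(1) By (F1) and (F2) we may suppose that $L$ is linear. If $\mathbf m\ne0$, then
after a scalar change of basis we have $\mathbf m=(m_1,\dots,m_j,0,\dots,0)$, where
$j\ge1$ and the $m_i$ are linearly independent. The linear map
\[
(a,b,c)\in\kk^{3j}\mapsto\sum_{i=1}^j m_i(a_i+b_iu+c_iv)
\]
has rank greater than $2j$, so its kernel has dimension less than $j$. The columns
of the matrix formed by the first $j$ rows of $L$ all belong to this kernel. That
matrix therefore has rank less than $j$ over $D$, which contradicts (F1).

(2) Suppose $m\otimes1=0$. Since $M$ is a direct limit of finitely presented
modules, there are a row $\mathbf m$ over $M$, and a matrix $Q$ and a column $e$
over $F$, such that $\mathbf mQ=0$, $\mathbf me=m$, and $e$ lies in the right
$D$-span of the columns of $Q$. Let $\rho$ be the common rank of $Q$ and $(Q\ e)$
over $D$. If $\rho=0$ then $e=0$. Otherwise (F1) gives a factorisation
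$(Q\ e)=Q_1(Q_2\ e_2)$ over $F$ in which $Q_2$ has $\rho$ rows. Then $Q_2$ has rank
$\rho$, so some $\rho$ of its columns form a full matrix. As
$(\mathbf mQ_1)Q_2=0$, part (1) gives $\mathbf mQ_1=0$, and hence
$m=\mathbf mQ_1e_2=0$.
\end{proof}

Our first expanding modules are skew fields of series. Let $G$ be the free group
on $x_1,\dots,x_d$, and let $\deg:G\to\ZZ$ be the homomorphism with $\deg x_i=1$.
We order $G$ first by degree, and break ties with any total order invariant under
left and right multiplication; the resulting order is again invariant. The
Malcev--Neumann skew field $K\supset A$ consists of the formal sums
$\sum_{\gamma\in G}c_\gamma\gamma$, $c_\gamma\in\kk$, such that every nonempty
subset of the support has a largest element. For $a\ne0$ in $K$, the {\em leading
monomial\/} $\lm(a)$ is the largest element of the support, and
$\deg a:=\deg\lm(a)$. We have $\lm(ab)=\lm(a)\lm(b)$, and the nonzero elements of a
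subspace $W$ of finite dimension have exactly $\dim W$ different leading monomials.
Recall that the centraliser of a nontrivial element of $G$ is infinite cyclic, and
that two elements of $G$ which do not commute generate a subgroup freely.

When $a$ and $b$ belong to $G$, the next result is a theorem of Lewin
\cite{lewin}.

\begin{cor}\label{cor:full}
Suppose $a$ and $b$ are nonzero elements of $K$ whose leading monomials do not
commute. Then $L(a,b)$ is invertible over $K$ for every full matrix $L$ over $F$.
\end{cor}

\begin{proof}
Let $u$ and $v$ act on $K$ as right multiplication by $a$ and $b$. By
Proposition~\ref{prop:expanding}(1) it is enough to see that this module is
expanding. Let $\Gamma$ be the set of leading monomials of a nonzero
finite-dimensional subspace $W$. The graph on $G$ which joins each $\gamma$ to
$\gamma\lm(a)$ and $\gamma\lm(b)$ is a forest, so the $2\abs\Gamma$ edges which
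arise from $\gamma\in\Gamma$ meet more than $2\abs\Gamma$ vertices. Each of these
vertices is the leading monomial of an element of $W+Wa+Wb$.
\end{proof}

\section{Invertible Matrices}\label{section:inverse}

\begin{theorem}\label{theorem:inverse}
Suppose $S$ is the subalgebra of $A$ generated by two elements which do not
commute. If a square matrix over $S$ is invertible over $A$, then it is invertible
over $S$.
\end{theorem}

The proof compares two degrees. We shall attach to the generators $f,g$ of $S$ a
family of curves in $M_N(\kk)^2$, which imitate the behaviour of $(f,g)$ at
infinity, and show that every nonconstant invariant polynomial has positive degree
along one of them (Proposition~\ref{prop:positive}). We then show that the degree
of a determinant along such a curve is bounded by the degree of a Dieudonn\'e
determinant over $K$ (Proposition~\ref{prop:compare}). For a matrix which is
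invertible over $A$ this last degree is $0$.

\begin{definition}\label{defn:admissible}
Suppose $n$ and $p$ are positive integers, $q\in\ZZ$ and $c\in\kk[u,u^{-1}]$. We
call $(n,p,q,c)$ {\em admissible\/} if either

(a) $c=0$ and $q>0$, or

(b) $c$ has degree $m\ge1$, neither of $m$ and $n$ divides the other, and
$np+q>0$.
\end{definition}

The following expansion is due to Makar-Limanov and Yu \cite{mly}. It rests on
Bergman's lemma on radicals \cite{bergman}: if $a\in K$ and $\lm(a)=\gamma^n$, then
$a=t^n$ for some $t\in K$ with $\lm(t)=\gamma$.

\begin{lemma}\label{lemma:expansion}
Suppose $f,g\in A$ do not commute, and neither of $\lm(f)$ and $\lm(g)$ is a power
of the other. Then there are nonzero $t,s\in K$ whose leading monomials do not
commute, and an admissible $(n,p,q,c)$, such that
\[
f=t^n,\qquad g=c(t)+s,\qquad \deg t=p,\qquad \deg s=q.
\]
\end{lemma}

\begin{proof}
Let $\gamma$ generate the centraliser of $\lm(f)$, with $\lm(f)=\gamma^n$ and
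$n\ge1$. Then $p:=\deg\gamma$ is positive. Choose $t$ with $f=t^n$ and
$\lm(t)=\gamma$. Starting from $g$, subtract a scalar multiple of $t^i$ to remove
the leading term as long as the leading monomial has the form $\gamma^i$. The
exponents $i$ decrease strictly. Each remainder $g'$ satisfies
$[f,g']=[f,g]\ne0$, so that $g'\ne0$ and $\deg g'\ge\deg[f,g]-\deg f$. The process
therefore stops, giving $g=c(t)+s$ where $\lm(s)$ does not commute with $\gamma$
or with $\gamma^n$.

If nothing was subtracted, then $c=0$ and $q=\deg g>0$. Otherwise
$\lm(g)=\gamma^m$, where $m\ge1$ is the degree of $c$, and by hypothesis neither of
$m$ and $n$ divides the other. Since $t^ns$ and $st^n$ have different leading
monomials, $np+q=\deg[t^n,s]=\deg[f,g]$. This is positive because $[f,g]$ is a
nonzero polynomial without constant term.
\end{proof}

We call a polynomial function on $M_N(\kk)^2$ {\em invariant\/} if it is unchanged
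by simultaneous conjugation, and we write $\deg_\tau$ for the degree in a central
indeterminate $\tau$.

\begin{prop}\label{prop:positive}
Suppose $(n,p,q,c)$ is admissible and $\Phi$ is a nonconstant invariant polynomial
on $M_N(\kk)^2$. Then there are $T\in GL_N(\kk)$ and $\Sigma\in M_N(\kk)$ such that
\begin{equation}\label{eq:positive}
\deg_\tau\Phi\bigl((\tau^pT)^n,\ c(\tau^pT)+\tau^q\Sigma\bigr)>0.
\end{equation}
\end{prop}

The difficulty is that $q$ may be negative. We need two lemmas, one for the
off-diagonal entries of $\Sigma$ and one for the diagonal entries. We identify
$\lambda=(\lambda_i)$ and $\nu=(\nu_i)$ in $\kk^N$ with diagonal matrices.

\begin{lemma}\label{lemma:offdiagonal}
Suppose $\Phi$ is a nonzero invariant polynomial. For matrices $Y$ with zero
diagonal, write
\[
\Phi(\lambda,\nu+Y)=\sum_\alpha\phi_\alpha(\lambda,\nu)\prod_{i\ne j}Y_{ij}^{\alpha_{ij}}.
\]
Then for some $\alpha$ there is a nonzero polynomial $\psi$ such that
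$\phi_\alpha=\psi\prod_{i\ne j}(\lambda_i-\lambda_j)^{\alpha_{ij}}$.
\end{lemma}

\begin{proof}
Expand $\Phi(\lambda+X,\nu+Y)$, where $X$ and $Y$ have zero diagonal, into parts
homogeneous in $(X,Y)$. Let $\Psi(\lambda,\nu;X,Y)$ be the nonzero part of lowest
degree $e$. If $Z$ has zero diagonal, then so do $[Z,\lambda]$ and $[Z,\nu]$, and
conjugation by $I+\omega Z$ carries $(\lambda+\omega X,\nu+\omega Y)$ to
\[
\bigl(\lambda+\omega(X+[Z,\lambda]),\ \nu+\omega(Y+[Z,\nu])\bigr)+O(\omega^2).
\]
Applying $\Phi$ and comparing coefficients of $\omega^e$ gives
\begin{equation}\label{eq:gauge}
\Psi(\lambda,\nu;X,Y)=\Psi(\lambda,\nu;X+[Z,\lambda],Y+[Z,\nu]).
\end{equation}
For $i\ne j$ put $C_{ij}=(\lambda_i-\lambda_j)Y_{ij}-(\nu_i-\nu_j)X_{ij}$. Taking
first $Z_{ij}=X_{ij}/(\lambda_i-\lambda_j)$ and then $Z_{ij}=Y_{ij}/(\nu_i-\nu_j)$
in \eqref{eq:gauge}, we find that
\[
\Psi(\lambda,\nu;X,Y)
=\Psi\Bigl(\lambda,\nu;\,0,\Bigl(\frac{C_{ij}}{\lambda_i-\lambda_j}\Bigr)\Bigr)
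=\Psi\Bigl(\lambda,\nu;\Bigl(\frac{-C_{ij}}{\nu_i-\nu_j}\Bigr),0\Bigr).
\]
Each of the last two expressions has the form
$\sum_{\abs\alpha=e}\psi_\alpha\prod C_{ij}^{\alpha_{ij}}$ with
$\psi_\alpha\in\kk(\lambda,\nu)$, and the coefficients agree because the $C_{ij}$
are algebraically independent over $\kk(\lambda,\nu)$. The first expression shows
that the denominator of $\psi_\alpha$ involves only $\lambda$, and the second that
it involves only $\nu$. So the $\psi_\alpha$ are polynomials, and they are not all
zero. Setting $X=0$ gives the result.
\end{proof}

The second lemma is a several-variable relative of the degree estimate of
Shestakov and Umirbaev \cite{su}.

\begin{lemma}\label{lemma:diagonal}
Suppose $(n,p,q,c)$ satisfies condition \textup{(b)} of
Definition~\ref{defn:admissible}, and $\psi(\lambda,\nu)$ is a nonconstant
polynomial. Let $\theta_i$ and $\sigma_i$ be indeterminates, and substitute
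\begin{equation}\label{eq:substitution}
\lambda_i=(\tau^p\theta_i)^n,\qquad \nu_i=c(\tau^p\theta_i)+\tau^q\sigma_i.
\end{equation}
Then $\psi$ has positive degree in $\tau$.
\end{lemma}

\begin{proof}
Give each $\lambda_i$ weight $n$ and each $\nu_i$ weight $m$. Let $w>0$ be the
weighted degree of $\psi$, and let $\psi_0$ be its part of weight $w$. Write $\ell$
for the least common multiple of $m$ and $n$. Since $\ell\ge2m$ and $\ell\ge2n$, we
have $\ell\ge m+n$. Let $\kappa$ be the leading coefficient of $c$, and let $\pi$
be the substitution $\lambda_i\mapsto\theta_i^n$, $\nu_i\mapsto\kappa\theta_i^m$.
The polynomials
\[
\rho_i=\nu_i^{\ell/m}-\kappa^{\ell/m}\lambda_i^{\ell/n}
\]
have weight $\ell$ and satisfy $\pi(\rho_i)=0$. Repeated division gives
$\psi_0=\sum_e\chi_e\prod_i\rho_i^{e_i}$, where $e$ runs through multi-indices, and
$\chi_e$ is homogeneous of weight $w-\ell\abs e$ and has degree less than $\ell/m$
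in each $\nu_i$. The integers $na+mb$ with $a\ge0$ and $0\le b<\ell/m$ are distinct,
so $\pi(\chi_e)\ne0$ whenever $\chi_e\ne0$.

Choose $e$ with $\chi_e\ne0$ and $\abs e$ as small as possible. Then
$w\ge\ell\abs e\ge(m+n)\abs e$, and
\[
\pi(\partial_\nu^e\psi_0)
=e!\,\pi(\chi_e)\prod_i\pi(\partial\rho_i/\partial\nu_i)^{e_i}\ne0.
\]
By Taylor's formula, the coefficient of $\prod\sigma_i^{e_i}$ in $\psi$ after the
substitution \eqref{eq:substitution} is
\[
\frac{\tau^{q\abs e}}{e!}\,
(\partial_\nu^e\psi)\bigl((\tau^p\theta)^n,c(\tau^p\theta)\bigr).
\]
Since $\pi(\partial_\nu^e\psi_0)\ne0$, its degree in $\tau$ is exactly
\[
q\abs e+p(w-m\abs e)=(np+q)\abs e+p\bigl(w-(m+n)\abs e\bigr).
\]
Both summands on the right are nonnegative. The first is positive if $e\ne0$, and
the second if $e=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
In case (a), give the entries of the first matrix weight $np$ and those of the
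second weight $q$. The part of $\Phi$ of highest weight is invariant and has
positive weight. The conjugates of the pairs $(T^n,\Sigma)$, with $T$ diagonal and
invertible, are Zariski dense, so this part is nonzero at one such pair, and
\eqref{eq:positive} follows.

In case (b), we may subtract a constant and assume that $\Phi(0,0)=0$. Let $T$ be
diagonal with entries $\theta_i$, and let $\Sigma$ have diagonal entries $\sigma_i$
and off-diagonal entries $\sigma_{ij}$. Since $\kk$ is infinite, it suffices to
prove \eqref{eq:positive} when all these entries are indeterminates. Take $\alpha$
and $\psi$ from Lemma~\ref{lemma:offdiagonal}. The coefficient of
$\prod_{i\ne j}\sigma_{ij}^{\alpha_{ij}}$ in the value of $\Phi$ is
\[
\tau^{(np+q)\abs\alpha}\,\psi(\lambda,\nu)
\prod_{i\ne j}(\theta_i^n-\theta_j^n)^{\alpha_{ij}},
\]
with $\lambda$ and $\nu$ given by \eqref{eq:substitution}. If $\psi$ is not
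constant, this has positive degree by Lemma~\ref{lemma:diagonal}. If $\psi$ is
constant, then $\alpha\ne0$ because $\Phi(0,0)=0$, and the degree is
$(np+q)\abs\alpha>0$.
\end{proof}

We now turn to determinants over $K$. Each $a\in K$ is the sum of its homogeneous
components $a_j$, which vanish for large $j$, and
$a\mapsto\tilde a:=\sum a_j\tau^j$ is a homomorphism of $K$ into the skew field
$K((\tau^{-1}))$. It carries $A$ into $K[\tau]$. Composing the Dieudonn\'e
determinant with $\deg_\tau$ gives homomorphisms
\[
\Delta:GL_r\bigl(K((\tau^{-1}))\bigr)\to\ZZ,
\]
which vanish on elementary matrices and send a diagonal matrix to the sum of the
degrees of its entries. On matrices over the central subfield $\kk((\tau^{-1}))$ we
have $\Delta=\deg_\tau\det$. Over the Euclidean domain $K[\tau]$, and over the local
ring $K[[\tau^{-1}]]$, every invertible matrix is a product of elementary matrices
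and a diagonal matrix of units. Hence $\Delta$ vanishes on $GL_r(K[\tau])$ and on
$GL_r(K[[\tau^{-1}]])$.

The next proof adapts the rescaling by which Hirai computes degrees of determinants
over the free skew field \cite{hirai}.

\begin{prop}\label{prop:compare}
Suppose $t,s\in K$ have degrees $p,q$ and leading monomials which do not commute.
Let $L$ be a square matrix over $F$, and suppose $T,\Sigma\in M_N(\kk)$ satisfy
$\det L(\tau^pT,\tau^q\Sigma)\ne0$. Then $L(\tilde t,\tilde s)$ is invertible, and
\[
\deg_\tau\det L(\tau^pT,\tau^q\Sigma)\le N\Delta\bigl(L(\tilde t,\tilde s)\bigr).
\]
\end{prop}

\begin{proof}
The operations in (F2) change neither side, so we may suppose that $L$ is linear,
say of size $r$. Call a pair $P,Q\in GL_r(\kk((\tau^{-1})))$ {\em integral\/} if the
coefficients of the linear matrix
\[
L'(u,v):=P\,L(\tau^pu,\tau^qv)\,Q
\]
lie in $\kk[[\tau^{-1}]]$. Such pairs exist: take $Q=I$ and $P=\tau^{-j}I$ with $j$
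large. For an integral pair we have $\deg_\tau\det L'(T,\Sigma)\le0$, or
equivalently
\begin{equation}\label{eq:bound}
\deg_\tau\det L(\tau^pT,\tau^q\Sigma)\le-N\bigl(\Delta(P)+\Delta(Q)\bigr).
\end{equation}
We can therefore choose an integral pair which maximises $\Delta(P)+\Delta(Q)$.

Let $L''$ be the linear matrix over $F$ obtained by reducing $L'$ modulo
$\tau^{-1}$. If $L''$ were not full, then by (F3) we could multiply $P$ and $Q$ by
scalar matrices to arrange that $L''$ had an $r_1\times r_2$ block of zeros with
$r_1+r_2>r$. Multiplying the $r_1$ rows of $L'$ which meet the block by $\tau$, and
the $r-r_2$ columns which miss it by $\tau^{-1}$, would give another integral pair,
and would increase $\Delta(P)+\Delta(Q)$ by $r_1+r_2-r$. So $L''$ is full.

The matrix $PL(\tilde t,\tilde s)Q=L'(\tau^{-p}\tilde t,\tau^{-q}\tilde s)$ has
entries in $K[[\tau^{-1}]]$, and its reduction modulo $\tau^{-1}$ is $L''(t_p,s_q)$.
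The top components $t_p$ and $s_q$ have the same leading monomials as $t$ and $s$,
so this reduction is invertible by Corollary~\ref{cor:full}. Thus
$PL(\tilde t,\tilde s)Q\in GL_r(K[[\tau^{-1}]])$, and
$\Delta(L(\tilde t,\tilde s))=-\Delta(P)-\Delta(Q)$. The result now follows from
\eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:inverse}]
Choose generators $f,g$ for $S$ with $\eps(f)=\eps(g)=0$. If the leading monomial of
one is a power of the leading monomial of the other, we can lower it by subtracting
a multiple of a power of the other generator. Only finitely many words lie below a
given word, so after finitely many steps Lemma~\ref{lemma:expansion} applies. Let
$t$, $s$ and $(n,p,q,c)$ be as in that lemma.

Let $L$ be a matrix over $S$ which is invertible over $A$. By (F2) we may suppose
that $L$ is linear in $f$ and $g$. Since $\eps(L)$ is invertible, we may further
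suppose that
\[
L=I-B_1f-B_2g\quad\text{with }B_1,B_2\in M_r(\kk).
\]
We claim that for every $N$ the invariant polynomial
\[
\Phi(U_1,U_2)=\det(I-B_1\otimes U_1-B_2\otimes U_2)
\]
on $M_N(\kk)^2$ is constant. If not, choose $T$ and $\Sigma$ as in
Proposition~\ref{prop:positive}, and choose $j\ge0$ so that
\[
L_1:=u^j\bigl(I-B_1u^n-B_2(c(u)+v)\bigr)
\]
has entries in $F$. By \eqref{eq:positive},
$\deg_\tau\det L_1(\tau^pT,\tau^q\Sigma)>Njpr$. On the other hand,
$L_1(\tilde t,\tilde s)=\tilde t^{\,j}\tilde L$, and $\tilde L\in GL_r(K[\tau])$
because $L$ is invertible over $A$. Hence $\Delta(L_1(\tilde t,\tilde s))=jpr$. This
contradicts Proposition~\ref{prop:compare}, and proves the claim.

It follows that $B_1\otimes U_1+B_2\otimes U_2$ is nilpotent for all matrices
$U_1,U_2$. Given $i_1,\dots,i_N\in\{1,2\}$, let $U_i$ be the sum of the matrix units
$E_{a,a+1}$ over those $a$ with $i_a=i$, reading indices modulo $N$. The $N$th power
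of $B_1\otimes U_1+B_2\otimes U_2$ is then block diagonal, and one block is
$B_{i_1}\dotsm B_{i_N}$. So every product of $B_1$ and $B_2$ is nilpotent. By
Levitzki's theorem, a semigroup of nilpotent matrices can be put simultaneously in
strictly triangular form. Thus $B_1f+B_2g$ is nilpotent, and
$L^{-1}=\sum_i(B_1f+B_2g)^i$ has entries in $S$.
\end{proof}

\section{Subalgebras with Two Generators}\label{section:two}

Here is our main theorem.

\begin{theorem}\label{theorem:main}
Every subalgebra of $A$ generated by two elements $f,g$ is closed in the cofinite
topology. That is, $h\in A$ is a polynomial in $f$ and $g$ if and only if, for every
$N$ and every $X\in M_N(\kk)^d$, each subspace which is invariant for $f(X)$ and
$g(X)$ is invariant for $h(X)$.
\end{theorem}

We first dispose of the case where $f$ and $g$ commute. The description of the
centraliser used here is the elementary part of Bergman's centraliser theorem
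\cite{centraliser}.

\begin{prop}\label{prop:commutative}
Every commutative subalgebra $S$ of $A$ is closed.
\end{prop}

\begin{proof}
Since $\kk$ is closed by Proposition~\ref{prop:left ideals}(1), we may suppose that
$S$ contains a nonconstant element $f$. Its centraliser $Z$ in $A$ is closed, so
$\overline S\subset Z$. Write $\lm(f)=\gamma^n$, where $\gamma$ generates the
centraliser of $\lm(f)$ in $G$ and $n\ge1$. The leading monomials of $Z$ have the
form $\gamma^i$ with $i\ge0$. For each residue class modulo $n$ which occurs, choose
an element of $Z$ whose exponent $i$ is least in that class. By induction on the
degree, these elements generate $Z$ as a $\kk[f]$-module. Hence $S$ and $Z/S$ are
finitely generated $\kk[f]$-modules.

Let $h\in\overline S$ and $0\ne b\in\kk[f]$. As $S/Sb$ is finite-dimensional, $S+Ab$
is closed by Proposition~\ref{prop:left ideals}(1), so $h=h_0+ab$ with $h_0\in S$ and
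$a\in A$. Then $[a,f]b=[ab,f]=0$, so $a\in Z$. Thus the class of $h$ belongs to
$\bigcap_b(Z/S)b$, which is zero by the structure theorem for finitely generated
modules over $\kk[f]$.
\end{proof}

From now on $f$ and $g$ are elements of $A$ which do not commute and have
$\eps(f)=\eps(g)=0$. We write $S$ for the algebra they generate, and
$R=\overline S$. We need two results of Cohn \cite[\S2.5 and \S6.7]{cohnfir}. First,
two elements of $A$ which do not commute generate a subalgebra freely, so we can
identify $F$ with $S$ by $u\mapsto f$, $v\mapsto g$. Second, $A$ is a free ideal
ring, so two elements which are left linearly dependent generate a principal left
ideal.

The plan is to show that $R$ decomposes in the same way as $S$, on both sides. This
will give us analogues on $R$ of the operators which delete the last letter of a
word in $f$ and $g$, and we shall prove that their orbits are finite-dimensional.
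Each orbit then produces a matrix to which Theorem~\ref{theorem:inverse} applies.

\begin{lemma}\label{lemma:conjugation}
There are left linearly independent $f',g'\in A$, and an isomorphism of $R$ onto the
closure of the algebra they generate, which preserves $\eps$ and takes $f$ to $f'$
and $g$ to $g'$.
\end{lemma}

\begin{proof}
If $f$ and $g$ are left dependent, then $Af+Ag=Az$ for some $z\ne0$ with $\eps(z)=0$.
The map
\[
\beta:\kk+Az\to\kk+zA,\qquad \beta(\kappa+az)=\kappa+za,
\]
is an isomorphism of algebras which preserves $\eps$ and satisfies $zb=\beta(b)z$. By
Proposition~\ref{prop:left ideals} it is a homeomorphism between closed subalgebras
of $A$, so it carries $R$ onto the closure of $\beta(S)$. If $\beta(f)$ and
$\beta(g)$ are left dependent we repeat the construction. We have to show that the
process stops.

If it does not, we get elements $z_1,z_2,\dots$ of positive degree and algebras
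$S=S_0,S_1,\dots$ such that
\[
S_{j-1}^+\subset Az_j\quad\text{and}\quad z_jS_{j-1}^+=S_j^+z_j,
\]
where $S_j^+=S_j\cap\ker\eps$. Put $w_j=z_j\dotsm z_1$. Then
$w_jS_0^+=S_j^+w_j\subset Aw_{j+1}$, so by induction every product of $j$ elements
of $S_0^+$ lies in $Aw_j$. Let $a,b\in S_0^+$ be nonzero, and take
$j\ge\deg a+\deg b$. The words $\lm(a^{j-2}ab)$ and $\lm(a^{j-2}ba)$ both end with
$\lm(w_j)$, which has length at least $j$. Hence $\lm(a)\lm(b)=\lm(b)\lm(a)$.

All the leading monomials of $S$ therefore lie in the cyclic centraliser of
$\lm(f)$, so the elements of $S$ of degree at most $n$ form a space of dimension at
most $n+1$. This is impossible, because the $2^j$ products of length $j$ in $f$ and
$g$ are linearly independent and have degree at most $j\max(\deg f,\deg g)$.
\end{proof}

\begin{prop}\label{prop:decomposition}
We have $R=\kk\oplus Rf\oplus Rg=\kk\oplus fR\oplus gR$.
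\end{prop}

\begin{proof}
By symmetry it suffices to prove the first equality, and by
Lemma~\ref{lemma:conjugation} we may suppose that $f$ and $g$ are left independent.
If $h\in R$, then $h-\eps(h)$ lies in the closure of $S\cap\ker\eps=Sf+Sg$. By
Proposition~\ref{prop:left ideals}(2) this closure is $Rf\oplus Rg$.
\end{proof}

We can now define linear operators $\delta_1,\delta_2$ on $R$ by
\begin{equation}\label{eq:delta}
h=\eps(h)+\delta_1(h)f+\delta_2(h)g.
\end{equation}
We call a subspace {\em stable\/} if it is invariant for $\delta_1$ and $\delta_2$.

\begin{prop}\label{prop:finite}
Every element of $R$ lies in a finite-dimensional stable subspace of $R$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:conjugation} we may again suppose that $f$ and $g$ are left
independent. Choose a vector-space complement $Y$ for $Af+Ag$ in $A$ which contains
$1$, and extend the $\delta_i$ to $A$ by $\delta_i(y+a_1f+a_2g)=a_i$ for $y\in Y$.
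Let $A_0$ be the sum of the finite-dimensional stable subspaces of $A$. It contains
$1$. If $W$ is stable then so is $W+Wf+Wg$, so $A_0$ is a right $S$-submodule of $A$.
Thus $M=A/A_0$ is a right module over $S=F$, and the $\delta_i$ induce operators on
$M$ such that
\begin{equation}\label{eq:deltaM}
\delta_i(m_1f+m_2g)=m_i\quad\text{for }m_1,m_2\in M.
\end{equation}

The module $M$ has no nonzero finite-dimensional stable subspace. For if $W'\subset A$
is a finite-dimensional space whose image in $M$ is stable, then there is a
finite-dimensional stable $W''\subset A_0$ with $\delta_i(W')\subset W'+W''$ for
$i=1,2$. Then $W'+W''$ is stable, and $W'\subset A_0$.

Now let $W$ be a nonzero finite-dimensional subspace of $M$. By \eqref{eq:deltaM},
$Wf+Wg$ has dimension $2\dim W$, and it cannot contain $W$, since $W$ would then be
stable. Hence $M$ is expanding.

Let $h\in R$. Proposition~\ref{prop:tensor}, applied to the embedding of $S=F$ in
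$D$, gives $h\otimes1\in1\otimes D$ in $A\otimes_SD$. Since $1\in A_0$, it follows
that $(h+A_0)\otimes1=0$ in $M\otimes_SD$, and
Proposition~\ref{prop:expanding}(2) implies that $h\in A_0$. So $h$ lies in a
finite-dimensional stable subspace of $A$, and we intersect this with $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The two formulations are equivalent by Lemma~\ref{lemma:closure}. By
Proposition~\ref{prop:commutative} we may suppose that $f$ and $g$ do not commute,
and we may subtract their constant terms. In view of Proposition~\ref{prop:finite},
it is enough to show that each nonzero finite-dimensional stable subspace of $R$ is
contained in $S$.

Let the entries of the row $\mathbf h=(h_1,\dots,h_r)$ be a basis for such a
subspace. There are $B_1,B_2\in M_r(\kk)$ with $\delta_i(\mathbf h)=\mathbf hB_i$,
and \eqref{eq:delta} says that
\begin{equation}\label{eq:realisation}
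\mathbf hL=\mathbf c,\quad\text{where }L=I-B_1f-B_2g\text{ and }
\mathbf c=\eps(\mathbf h).
\end{equation}
We shall prove that $L$ is invertible over $A$. Let $V$ be the space of scalar rows
which have the form $\mathbf aL$ with $\mathbf a\in R^r$; thus $\mathbf c\in V$.

Suppose $\mathbf b=\mathbf aL\in V$. Then $\eps(\mathbf a)=\mathbf b$, so the second
decomposition in Proposition~\ref{prop:decomposition} gives
$\mathbf a=\mathbf b+f\mathbf a_1+g\mathbf a_2$ with $\mathbf a_i\in R^r$.
Multiplying by $L$, we obtain
\[
f(\mathbf a_1L-\mathbf bB_1)+g(\mathbf a_2L-\mathbf bB_2)=0.
\]
Since the sum $fR+gR$ is direct, $\mathbf bB_i=\mathbf a_iL$. Hence $VB_i\subset V$
for $i=1,2$.

Suppose $\xi$ is a scalar column which is annihilated by $V$. Then
$\mathbf c(B_1f+B_2g)^j\xi=0$ for every $j\ge0$, and iterating
\eqref{eq:realisation} gives $\mathbf h\xi=\mathbf h(B_1f+B_2g)^j\xi$. The right-hand
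side contains no word of length less than $j$, and $j$ is arbitrary, so
$\mathbf h\xi=0$. As the $h_i$ are linearly independent, $\xi=0$. Thus $V=\kk^r$,
which means that $L$ has a left inverse over $R$. Because $A$ embeds in a skew field,
this is a two-sided inverse.

By Theorem~\ref{theorem:inverse} the entries of $L^{-1}$ lie in $S$, and hence so do
those of $\mathbf h=\mathbf cL^{-1}$.
\end{proof}

\begin{cor}\label{cor:final}
Fix the number $d$ of variables and the number $l$ of generators.

\textup{(1)} The matrix conjecture \cite[Conjecture~3.2]{vol} is true for all
$f_1,\dots,f_l\in A$ if and only if $d=1$ or $l\le2$.

\textup{(2)} The operator conjecture \cite[Conjecture~4.1]{yyz} is true if $d=1$ or
$l\le2$, and false if $d\ge2$ and $l\ge4$.
\end{cor}

\begin{proof}
The positive assertion in (1) follows from Lemma~\ref{lemma:closure},
Proposition~\ref{prop:commutative} and Theorem~\ref{theorem:main}, and it implies the
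one in (2) because matrices are bounded operators. The negative assertions follow
from Theorems~\ref{theorem:three} and~\ref{theorem:four}, on taking $x=x_1$ and
$h=y=x_2$ and repeating generators if necessary.
\end{proof}

\end{document}
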